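\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\bb}{\boldsymbol\beta}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\begin{document}

\title[Krull monoids with infinite cyclic class group]
{On the finiteness theorem for Krull monoids \\ with infinite cyclic class group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid with class group $\Z$. Geroldinger, Grynkiewicz, Schaeffer and Schmid proved that seven arithmetical properties of $H$, among them local tameness, finiteness of the catenary degree and rationality of the elasticity, each hold precisely when the classes containing prime divisors are bounded on one side. We give a short proof of the full theorem, using no outside result except Dickson's Lemma. The argument also improves their bound for the catenary degree.
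\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In a Krull monoid $H$, every non-unit is a product of atoms, usually in many ways. Factorization theory measures this lack of uniqueness by invariants such as the elasticity, the set of distances and the catenary degree, and asks for algebraic criteria for their finiteness. The natural data for such criteria are the class group $G$ and the set $G_P\subset G$ of classes containing prime divisors.

For $G=\Z$, the answer is known. Anderson, Chapman and Smith \cite{ACS} showed, for Krull domains, that the elasticity is finite exactly when $G_P$ is bounded above or below, and they asked whether it is then rational. Baginski, Chapman, Rodriguez, Schaeffer and She \cite{BCRSS} obtained the same criterion for the catenary degree and the set of distances. Geroldinger, Grynkiewicz, Schaeffer and Schmid \cite[Theorem 4.2]{GGSS} proved rationality and extended the list to eight equivalent conditions. Later, Grynkiewicz \cite{Gr} characterized finite elasticity for all finitely generated class groups, by means of an extensive theory in convex geometry.

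This note gives a simpler proof of \cite[Theorem 4.2]{GGSS}, the main characterization theorem of that paper, in its original generality. The finer properties studied in \cite[Sections 5--7]{GGSS} are not treated. Sections \ref{s2} and \ref{s3} contain definitions and standard facts. The theorem appears below as Theorem \ref{main}, and it is followed by a comparison of our proof with the earlier arguments.

\section{Preliminaries}\label{s2}

We mostly follow the notation of \cite{GHK,GGSS}. Thus $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, and $[a,b]$ is an interval of integers. For $L\subset\Z$, put $L^+=L\cap\N$ and $L^-=L\cap(-\N)$. The set $L$ is an \emph{almost arithmetical progression} (AAP) with difference $d$ and bound $M$ if it contains a finite nonempty arithmetical progression $L^*$ with difference $d$ such that
\[
L\subset(L^*+d\Z)\cap[\min L^*-M,\ \max L^*+M].
\]
\emph{Dickson's Lemma} \cite{Di} states that every subset of $\N_0^r$ has only finitely many minimal elements in the componentwise order.

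Monoids are commutative and cancellative, with identity $\boldsymbol 1$. We write $\F(P)$ for the free abelian monoid on $P$. For $a\in\F(P)$, we denote by $\mathsf v_p(a)$ the exponent of $p$ in $a$, and we put $|a|=\sum_p\mathsf v_p(a)$.

All invariants below are defined modulo units. So let $H\ne\{\boldsymbol 1\}$ be a monoid which is reduced (its only unit is $\boldsymbol 1$) and atomic (it is generated by its set of atoms $\A(H)$). A \emph{factorization} of $a\in H$ is an element $z\in\F(\A(H))$ with product $a$, and $\mathsf L(a)$ is the set of the lengths $|z|$ of these factorizations. The \emph{set of distances} $\Delta(H)$ consists of the positive differences of consecutive elements of the sets $\mathsf L(a)$.

For $k\in\N_0$, let $\V_k=\V_k(H)$ be the union of all sets $\mathsf L(a)$ containing $k$, and put $\rho_k=\rho_k(H)=\sup\V_k$ and $\lambda_k=\min\V_k$. The \emph{elasticity} is $\rho(H)=\sup_{k\ge1}\rho_k/k$. Directly from the definitions, $\rho_1=1$ and
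\begin{equation}\label{basic}
k\in\V_k,\qquad l\in\V_k\iff k\in\V_l,\qquad \V_k+\V_l\subset\V_{k+l},\qquad \rho_{k+1}\ge\rho_k+1.
\end{equation}

The \emph{distance} $\mathsf d(z,z')$ of two factorizations is the larger of their lengths after $\gcd(z,z')$ has been cancelled. An \emph{$N$-chain} is a finite sequence of factorizations of one element in which neighbours have distance at most $N$. The \emph{catenary degree} $\mathsf c(H)$ is the least $N\le\infty$ such that any two factorizations of the same element are joined by an $N$-chain. Since $\mathsf d(z,z')\ge\bigl||z|-|z'|\bigr|$, no element of $\Delta(H)$ exceeds $\mathsf c(H)$.

For an atom $u$, let $\mathsf t(H,u)$ be the least $N\le\infty$ such that every factorization of any $a\in uH$ is within distance $N$ of a factorization of $a$ containing $u$. We call $H$ \emph{locally tame} if $\mathsf t(H,u)$ is finite for every atom $u$.

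\section{Krull Monoids and Zero-Sum Sequences: Basic Properties}\label{s3}

Everything in this section is well known. The proofs are included for completeness.

\smallskip
\noindent{\bf Zero-sum sequences.}
Let $G_0\subset\Z$. The elements of $\F(G_0)$ are called \emph{sequences}, and those with sum zero form a reduced atomic monoid $\B(G_0)$. Its atoms are the minimal nonempty zero-sum sequences, and divisibility in $\B(G_0)$ agrees with divisibility in $\F(G_0)$. We abbreviate $\A(\B(G_0))$ to $\A(G_0)$, and similarly for the other invariants.

We split a sequence as $S=S^+S^-$, where $S^-$ consists of the negative terms and $S^+$ of the \emph{nonnegative} terms. In contrast to \cite{GGSS}, zeros thus belong to $S^+$, which spares us a separate treatment of them. For $a,b\in\N$, every zero-sum sequence over $\{-a,b\}$ is a power of the atom
\[
W_{a,b}=(-a)^{b/\gcd(a,b)}\,b^{a/\gcd(a,b)}.
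\]

\begin{lemma}[Lambert \cite{La}]\label{lambert}
Let $m\in\N$ and let $G_0\subset\Z$ be bounded below by $-m$. Then $1\le|U^+|\le m$ for every $U\in\A(G_0)$. Hence, if a product of $k$ atoms equals a product of $l$ atoms, then $l\le mk$.
\end{lemma}

\begin{proof}
Clearly $|U^+|\ge1$. If $0$ is a term of $U$, it is the only one, so assume that all terms are nonzero. List them as $g_1,\ldots,g_r$, taking $g_{i+1}$ positive if $\sigma_i=g_1+\dots+g_i$ is negative, and negative otherwise. This is possible because the unused terms have sum $-\sigma_i$. The numbers $\sigma_0=0,\sigma_1,\ldots,\sigma_{r-1}$ are at least $-m$, and they are distinct since $U$ is minimal. So at most $m$ of them are negative, which means $|U^+|\le m$. The last assertion follows by counting nonnegative terms.
\end{proof}

\noindent{\bf Krull monoids.}
A monoid $H$ is \emph{Krull} if it has a \emph{divisor homomorphism} $\varphi\colon H\to\F(P)$, that is, a homomorphism for which $\varphi(a)\mid\varphi(b)$ implies $a\mid b$. The \emph{class group} $\mathcal C(\varphi)$ is the quotient group of $\F(P)$ modulo that of $\varphi(H)$, written additively. Let $[a]$ denote the class of $a$, and put $G_P=\{[p]\mid p\in P\}$. Modulo units, $\varphi$ identifies $H$ with
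\begin{equation}\label{model}
\{a\in\F(P)\mid [a]=0\}.
\end{equation}
We call $\varphi$ \emph{cofinal} if every element of $\F(P)$ divides an element of $\varphi(H)$. In that case $G_P$ generates $\mathcal C(\varphi)$ as a monoid. In particular, if $\mathcal C(\varphi)=\Z$, then $G_P^+$ and $G_P^-$ are both nonempty.

The next lemma is the usual passage to the block monoid (see \cite[Section 3.4]{GHK}).

\begin{lemma}\label{transfer}
Let $H$ be the monoid \eqref{model}, with class group $\Z$.
\begin{enumerate}
\item $H$ and $\B(G_P)$ have the same sets of lengths.
\item $\mathsf c(H)\le\max\{\mathsf c(G_P),2\}$.
\item If $H$ is locally tame, then so is $\B(G_P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $a=p_1\cdots p_r\in H$, put $\bb(a)=[p_1]\cdots[p_r]$. The map $\bb\colon H\to\B(G_P)$ is onto. The factorizations of $a$ and those of $\bb(a)$ both come from the partitions of $[1,r]$ into minimal nonempty sets $I$ with $\sum_{i\in I}[p_i]=0$. Hence $\mathsf L(a)=\mathsf L(\bb(a))$.

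2. Starting from such a partition, a step of an $N$-chain for $\bb(a)$ can be realized by redividing at most $N$ parts into at most $N$ parts. Thus $N$-chains lift from $\bb(a)$ to $a$. Two partitions giving the same factorization of $\bb(a)$ differ by a product of transpositions $(i\ j)$ with $[p_i]=[p_j]$, and each of these changes at most two parts.

3. Choose $P_0\subset P$ with exactly one element in each class of $G_P$. Then $H\cap\F(P_0)$ is isomorphic to $\B(G_P)$, and its elements have the same factorizations there as in $H$.
\end{proof}

\section{Arithmetical Characterizations of the One-Sided Boundedness of $G_P$}\label{s4}

\begin{theorem}[{\cite[Theorem 4.2]{GGSS}}]\label{main}
For a Krull monoid $H$ with a cofinal divisor homomorphism $\varphi\colon H\to\F(P)$ satisfying $\mathcal C(\varphi)=\Z$, the conditions below are equivalent.
\begin{enumerate}
\item[(a)] At least one of $G_P^+$ and $G_P^-$ is finite.
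\item[(b)] $H$ is locally tame.
\item[(c)] $\mathsf c(H)<\infty$.
\item[(d)] $|\Delta(H)|<\infty$.
\item[(e)] $\rho(H)\in\mathbb Q$.
\item[(f)] $\rho_2(H)<\infty$.
\item[(g)] For some $M\in\N$, we have $\rho_{k+1}(H)\le\rho_k(H)+M$ for all $k\in\N$.
\item[(h)] For some $M\in\N$, all the sets $\V_k(H)$, $k\in\N$, are {\rm AAP}s with difference $\min\Delta(H)$ and bound $M$.
\end{enumerate}
\end{theorem}

If $\Delta(H)=\emptyset$, then $\V_k(H)=\{k\}$, and the difference in (h) is understood to be arbitrary.

The only earlier proof of the whole theorem that we know is the one in \cite{GGSS}. We keep its short argument for (a)\,$\Rightarrow$\,(b). The other substantial implications change as follows.

\smallskip
\emph{The catenary degree.} In \cite[Lemma 4.5]{GGSS}, which builds on \cite{BCRSS}, a weighted averaging argument finds an atom of one factorization dividing a short subproduct of another. We need only one atom from each factorization such that their product divides the given element, and this follows because no two factors can both hold a majority of the copies of a term. The bound improves from $m(m+s^2)$ to $m(m+s)$, where $m=|\min G_P|$ and $s=|G_P^-|$. Linking factorizations through common atoms is a standard device (see \cite{CGLPR}).

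\emph{The elasticities.} The ideas of comparing positive parts, reducing them modulo $\lcm(G_P^-)$, and absorbing the negative parts with a large positive class come from \cite[Lemmas 4.4 and 4.9--4.12]{GGSS}. That proof shows that positive parts of atoms are preserved both by raising and by lowering a large term, and it then studies factorizations in a quotient monoid. We move each term down to a smallest representative \emph{inside $G_P$}. This merely merges terms of an atom, so the harder raising step and the quotient monoid both disappear. A single estimate then gives (e) and (g) together, as it does for accepted elasticity in \cite[Proposition 2.8]{FGKT}, and \cite[Lemma 4.6]{GGSS} is not needed.

\emph{The unions.} For (h), the proof in \cite{GGSS} quotes a structure theorem of Gao and Geroldinger \cite[Theorem 4.2]{GG}. Lemma \ref{unions} is a variant of that theorem and of \cite[Theorem 1.1]{Tr}, proved directly from (g). Its final symmetry step is the one in \cite[Lemma 2.12]{FGKT}.

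\emph{The converse implications.} We use the same products of two atoms as \cite[Lemma 4.7]{GGSS}. The classification of their factors into three types, and the two-sided estimates for lengths, are replaced by one inequality valid for every factor.

\medskip
We now prepare the proof. Up to and including Proposition \ref{elasticity}, let $G_0\subset\Z$ be such that $G_0^+$ is nonempty and $G_0^-$ is finite and nonempty, and put
\[
m=|\min G_0|\qquad\text{and}\qquad s=|G_0^-|.
\]

\begin{proposition}\label{catenary}
$\mathsf c(G_0)\le m(m+s)$.
\end{proposition}

\begin{proof}
Put $N=m(m+s)$. We show by induction on $|B|$ that any two factorizations $z=U_1\cdots U_k$ and $z'=V_1\cdots V_l$ of $B\in\B(G_0)$ are joined by an $N$-chain. If $\min\{k,l\}\le m+s$, then $\mathsf d(z,z')\le\max\{k,l\}\le N$ by Lemma \ref{lambert}. So let $k,l>m+s$.

Call a factor \emph{heavy} if, for some $g\in G_0^-$, it contains more than half of the copies of $g$ in $B$. Each factorization has at most $s$ heavy factors. Choose $V_j$ not heavy. Since $|V_j^+|\le m$, there is a set $I\subset[1,k]$ with $|I|\le m$ and $V_j^+\mid\prod_{\nu\in I}U_\nu$. As $k>m+s$, we can choose $i\notin I$ with $U_i$ not heavy. Then $U_i^+V_j^+\mid B^+$ because $i\notin I$, and $U_i^-V_j^-\mid B^-$ because neither factor is heavy.

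Thus $U_iV_j\mid B$, and $B$ has a factorization $z''$ containing both $U_i$ and $V_j$. The induction hypothesis for $U_i^{-1}B$ gives an $N$-chain from $z$ to $z''$, and for $V_j^{-1}B$ it gives one from $z''$ to $z'$.
\end{proof}

The next lemma rests on a familiar fact (see, e.g., \cite[Lemma 2.1]{Si}): if several terms of a minimal zero-sum sequence are replaced by their sum, the result is again minimal. Indeed, a splitting of the new sequence into two nonempty zero-sum sequences would split the old one.

\begin{lemma}\label{lowering}
There are a finite set $G_1\subset G_0$ and a homomorphism $\psi\colon\F(G_0)\to\F(G_1)$ such that, for each $U\in\A(G_0)$, we have $\psi(U)=A^+$ for some $A\in\A(G_1)$.
\end{lemma}

\begin{proof}
Let $n=\lcm(G_0^-)>0$. For $g\in G_0\cap[0,sn]$, put $\overline g=g$. For $g\in G_0$ with $g>sn$, let $\overline g$ be the least element of $G_0\cap(g+n\Z)$ exceeding $sn$. Let $G_1$ consist of $G_0^-$ and the finitely many values $\overline g$. Let $\psi$ delete the negative terms of a sequence and replace every other term $g$ by $\overline g$.

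Consider an atom over $G_0^-\cup\N_0$ having a term $g>sn$. Its negative terms take at most $s$ values and have sum less than $-sn$. So it contains $(-a)^{n/a}$ for some $-a\in G_0^-$. Merging these terms with $g$ yields an atom over $G_0^-\cup\N_0$ in which $g$ has become $g-n$, while the other nonnegative terms are unchanged. Starting from $U$, repeat this step until each nonnegative term $g$ of $U$ has become $\overline g$. The intermediate values need not lie in $G_0$, but the final atom $A$ lies in $\A(G_1)$ and satisfies $A^+=\psi(U)$.
\end{proof}

\begin{proposition}\label{elasticity}
There are $p,q\in\N$ such that
\[
\frac pq\,(k-q-s)\le\rho_k(G_0)\le\frac pq\,k\qquad\text{for all }k\in\N.
\]
\end{proposition}

\begin{proof}
If $G_0$ is infinite, take $G_1$ and $\psi$ from Lemma \ref{lowering}, and write $S^*=S^+$ for every sequence $S$. If $G_0$ is finite, take $G_1=G_0$ and $\psi=\mathrm{id}$, and write $S^*=S$. By Dickson's Lemma, $\A(G_1)$ is finite, say $\A(G_1)=\{A_1,\ldots,A_r\}$. In both cases, $\psi$ maps every atom over $G_0$ to one of the nonempty sequences $A_1^*,\ldots,A_r^*$.

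Let $E$ be the set of all nonzero $(x,y)\in\N_0^r\times\N_0^r$ with
\[
\prod_{i=1}^r(A_i^*)^{x_i}=\prod_{i=1}^r(A_i^*)^{y_i}.
\]
This set is nonempty, and on it both $|x|=\sum x_i$ and $|y|=\sum y_i$ are positive. If one element of $E$ lies strictly below another, their difference is in $E$. Hence every element of $E$ is a sum of minimal ones, and by Dickson's Lemma there are finitely many of these. An inequality $|y|\le c|x|$ is preserved under sums, so $|y|/|x|$ attains a maximum on $E$, at some minimal element. Let $q=|x|$ and $p=|y|$ for this element. It gives $X,Y\in\B(G_1)\subset\B(G_0)$ with
\[
X^*=Y^*,\qquad q\in\mathsf L(X),\qquad p\in\mathsf L(Y).
\]

Applying $\psi$ to an equation $U_1\cdots U_k=V_1\cdots V_l$ between atoms over $G_0$ gives an element of $E$ with ratio $l/k$. Thus $l/k\le p/q$, which is the upper bound.

For the lower bound, we may assume that $k\ge s$. Put $t=\lfloor(k-s)/q\rfloor$. We claim that $Y^t\mid X^tT$ for some product $T$ of $s$ atoms over $G_0$. If $G_0$ is finite, then $X=Y$ and any $T$ will do. Otherwise, take
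\[
T=\prod_{-a\in G_0^-}W_{a,g},\qquad\text{where $g\in G_0^+$ and $g\ge mt|Y|$.}
\]
Then $T$ contains each element of $G_0^-$ at least $g/m$ times, so $(Y^t)^-\mid T$. Since $(Y^t)^+=(X^t)^+$, the claim follows. Now $X^tT$ has a factorization of length $tq+s\le k$ and one of length at least $tp$. By \eqref{basic},
\[
\rho_k(G_0)\ge\rho_{tq+s}(G_0)\ge tp\ge\frac pq\,(k-q-s).\qedhere
\]
\end{proof}

\begin{lemma}\label{unions}
In every reduced atomic monoid $H\ne\{\boldsymbol 1\}$, condition {\rm(g)} implies condition {\rm(h)}.
\end{lemma}

\begin{proof}
We use \eqref{basic} throughout, and we may assume that $\Delta(H)\neq\emptyset$. Let $d=\min\Delta(H)$ and choose $h\in\N$ with $h+d\in\V_h$. If $l\in\V_k$ and $l-k=jd+r$ with $j\ge0$ and $0\le r<d$, then $l+jh\in\V_{k+j(h+d)}$. These two lengths differ by $r$, so $r=0$. By symmetry, $\V_k\subset k+d\Z$ for all $k$.

Let $M$ be as in (g), and put $N=hM^2$ and $e_i=\rho_i-i$. Then $e_1=0$, all $e_i$ are finite multiples of $d$, and $e_{i+1}<e_i+M$. Fix $k,l\in\N$ with $l\equiv k\pmod d$.

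Suppose first that $k\le l\le\rho_k-N$. Take $i\in[1,k]$ maximal with $e_i\le l-k$. Then
\[
M(k-i)\ge e_k-e_i\ge\rho_k-l\ge hM^2,
\]
so $k-i\ge hM$. In particular $i<k$, and maximality gives $l-k<e_{i+1}<e_i+M$. Hence $l-k=e_i+jd$ with $0\le j<M$. Now $r=k-i-jh$ is nonnegative, and
\[
l=\rho_i+j(h+d)+r\in\V_i+\V_{jh}+\V_r\subset\V_k.
\]

Suppose next that $\lambda_k+N\le l\le k$. Then $\rho_l\ge\rho_{\lambda_k}+N\ge k+N$. The first case, with $k$ and $l$ exchanged, gives $k\in\V_l$, and so again $l\in\V_k$.

The values $l$ covered by these two cases, together with $k$, form an arithmetical progression with difference $d$. Its ends are within $N+d$ of $\lambda_k$ and $\rho_k$, respectively. Thus $\V_k$ is an AAP with difference $d$ and bound $N+d$.
\end{proof}

\begin{lemma}\label{gap}
Let $a,b,a',b'\in\N$ with $b'>2ab$ and $a'\ge ab'$, and put $U=W_{a,b'}$ and $V=W_{a',b}$. Then $W_{a,b}\mid UV$, and every factorization of $UV$ other than $U\cdot V$ has length at least $b'/(ab)$.
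\end{lemma}

\begin{proof}
Write $U=(-a)^\alpha(b')^\beta$, so that $a\alpha=\beta b'$ and $1\le\beta\le a$. Since $\alpha\ge b'/a>b$ and $\mathsf v_b(V)\ge a'/b>a$, we have $W_{a,b}\mid UV$.

Every atom $X=(-a)^x\,b^y\,(b')^i\,(-a')^j$ dividing $UV$ satisfies
\begin{equation}\label{key}
ax\le ab+\max\{0,\ ib'-ja'\}.
\end{equation}
This is trivial if $x\le b$. If $x>b$, then $y<a$, as otherwise $(-a)^bb^a$ would be a proper zero-sum subsequence of $X$. In that case \eqref{key} follows from $ax=by+ib'-ja'$. The maximum in \eqref{key} equals $ib'$ if $j=0$, and it vanishes if $j\ge1$, because $ib'\le ab'\le a'$.

Consider a factorization of $UV$ of length $l$. If one of its atoms contains both $b'$ and $-a'$, then summing \eqref{key} over all its atoms gives
\[
\beta b'=a\alpha\le l\,ab+(\beta-1)b',
\]
whence $l\ge b'/(ab)$. Otherwise, the product of the atoms containing $b'$ is a zero-sum sequence $(-a)^xb^y(b')^\beta$ with $x\le\alpha$. Then $ax=by+a\alpha$ forces $x=\alpha$ and $y=0$. So this product is $U$, and the factorization is $U\cdot V$.
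\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
We may assume that $H$ is the monoid \eqref{model}. By Lemma \ref{transfer}.1, statements about lengths can be checked in $\B(G_P)$. Whenever (a) is assumed, we arrange by a change of sign that $G_P^-$ is finite, and we define $m$ and $s$ as above for $G_0=G_P$.

\smallskip
(a)\,$\Rightarrow$\,(b) \ Let an atom $u$ divide a product of atoms $v_1\cdots v_k$. Then $u$ divides a subproduct of at most $|u|$ factors in $\F(P)$, and hence in $H$. Refactor this subproduct so that $u$ occurs. By Lemma \ref{lambert}, this takes at most $m|u|$ atoms. Thus $\mathsf t(H,u)\le m|u|$.

\smallskip
(a)\,$\Rightarrow$\,(c) \ Proposition \ref{catenary} and Lemma \ref{transfer}.2 give $\mathsf c(H)\le m(m+s)$.

\smallskip
(a)\,$\Rightarrow$\,(e) and (a)\,$\Rightarrow$\,(g) \ Proposition \ref{elasticity} gives $\rho(H)=p/q$ and
\[
\rho_{k+1}(H)-\rho_k(H)\le\frac pq\,(q+s+1)\qquad\text{for all }k\in\N.
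\]

(g)\,$\Rightarrow$\,(h) \ This is Lemma \ref{unions}.

\smallskip
(c)\,$\Rightarrow$\,(d), (e)\,$\Rightarrow$\,(f) and (h)\,$\Rightarrow$\,(f) \ These hold because $\mathsf c(H)$ bounds $\Delta(H)$, because $\rho_2(H)\le2\rho(H)$, and because an AAP is finite.

\smallskip
(b)\,$\Rightarrow$\,(a), (d)\,$\Rightarrow$\,(a) and (f)\,$\Rightarrow$\,(a) \ Suppose that (a) fails, and fix $-a\in G_P^-$ and $b\in G_P^+$. Given $N\ge3$, choose $b'\in G_P^+$ with $b'\ge Nab$, and then $-a'\in G_P^-$ with $a'\ge ab'$. The element $UV\in\B(G_P)$ of Lemma \ref{gap} has the factorization $U\cdot V$ of length $2$. All its other factorizations have length at least $N$, and one of them contains $W_{a,b}$. Therefore $\rho_2(G_P)\ge N$, some element of $\Delta(G_P)$ is at least $N-2$, and $\mathsf t(\B(G_P),W_{a,b})\ge N-2$. As $N$ is arbitrary and $W_{a,b}$ is fixed, (f), (d) and (b) fail for $\B(G_P)$. By Lemma \ref{transfer}, they fail for $H$.
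\end{proof}

\end{document}
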